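\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{stmaryrd}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\bm{\epsilon}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}

\title{A short proof of the $p$-integrality of instanton numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

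\begin{document}
\maketitle

\section{Introduction}

In 1991 Candelas, de la Ossa, Green and Parkes \cite{COGP91} predicted the numbers of
rational curves on a quintic threefold by solving a differential equation. Their operator is
\[
L=\theta^4-5t(5\theta+1)(5\theta+2)(5\theta+3)(5\theta+4),\qquad \theta=t\frac{d}{dt}.
\]
With the notation $(x)_k=x(x+1)\cdots(x+k-1)$, four independent solutions can be read off from
\[
Y(t,\e)=\sum_{k\ge0}\frac{(1+5\e)_{5k}}{(1+\e)_k^5}\,t^{k+\e}
=y_0+y_1\e+y_2\e^2+y_3\e^3+O(\e^4).
\]
They determine the \emph{canonical coordinate} $q$, the \emph{Yukawa coupling} $K$ and a
sequence $A_r$ through
\begin{equation}\label{yukawa}
q=\exp(y_1/y_0),\qquad
K=\theta_q^2(y_2/y_0)=1+\sum_{r\ge1}\frac{A_rq^r}{1-q^r},\qquad \theta_q=q\frac{d}{dq}.
\end{equation}
The numbers $5A_r/r^3=2875,\ 609250,\ldots$ are the \emph{instanton numbers}. Nothing in
this recipe suggests that they are integers.

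Two kinds of explanation are known. One combines the mirror theorem, see \cite{Giv98}, with
the symplectic proof of Gopakumar--Vafa integrality by Ionel and Parker \cite{IP18}. The other
is $p$-adic, and goes back to Stienstra \cite{Sti03} and to Kontsevich, Schwarz and Vologodsky
\cite{KSV06}, \cite{Vol07}. Bai, Lee and Pomerleano \cite{BLP26} recently connected the two by
deriving a Frobenius structure from Gopakumar--Vafa integrality.

Beukers and Vlasenko \cite[Corollary 1.9]{BV} gave a complete $p$-adic proof for the quintic
when $p>5$, and treated two infinite families of operators along with it. Their proof uses the
Cartier operator, the decomposition theorem of \cite{DCIII}, an evaluation of higher
Hasse--Witt determinants and the irreducibility of $L$. A separate argument shows that a
certain constant $\alpha_1$ vanishes.

In this note we prove their theorem without these tools. We write the summation index in
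$Y(t,p\e)$ as $pk+r$. For the quintic and $p\ge5$ this gives
\begin{equation}\label{quintic-identity}
G(\e)\,Y(t,p\e)=\sum_{r=0}^{p-1}t^r\,\frac{(1+5\theta)_{5r}}{(1+\theta)_r^5}\,
G(\theta/p)\;Y(t^p,\e),
\end{equation}
where $G$ is a power series without linear term, and $G\equiv1\pmod{p^3}$ by Wolstenholme's
theorem. The Frobenius operator, its divisibility by powers of $p$ and the vanishing of
$\alpha_1$ are all visible in this formula. Wolstenholme's theorem is the only arithmetic
result that we quote.

We turn to precise statements. Let $p$ be an odd prime and $R=\Z_p\lb t\rb$. Throughout,
$L\in R[\theta]$ has order $n\ge2$ and is of \emph{MUM-type}, that is,
$L\equiv\theta^n\pmod t$. Its leading coefficient is then a unit of $R$, and its solutions have
the standard basis
\[
y_i=\sum_{j=0}^iF_j\frac{\log^{i-j}t}{(i-j)!},\quad 0\le i<n,\qquad
F_0\in1+t\Q_p\lb t\rb,\quad F_1,\ldots,F_{n-1}\in t\Q_p\lb t\rb.
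\]
We define $q$, and for $n\ge3$ also $K$ and $A_r$, by \eqref{yukawa}. A \emph{Frobenius lift}
is a substitution $\sigma:t\mapsto t^\sigma\in t^p(1+ptR)$. It sends $\log t$ to
$p\log t+\log(t^\sigma/t^p)$.

\begin{definition}[Frobenius relation]\label{relation}
Let $1\le d<n$. A Frobenius relation of depth $d$ for $L$ and $\sigma$ is a system of identities
\[
\sum_{j=0}^{n-1}\lambda_j\,(\theta^jy_i)^\sigma=p^i\sum_{j=0}^i\alpha_j\,y_{i-j},
\qquad i=0,\ldots,d,
\]
with $\lambda_j\in p^{\min(j,d)}R$, $\alpha_j\in\Z_p$ and $\alpha_0=1$.
\end{definition}

Dropping identities turns such a relation into one of any smaller depth.

\begin{remark}\label{structure}
A Frobenius structure in the sense of \cite[Definition 1.1]{BV} is an operator
$\mathcal A=\sum_{j<n}B_j\theta^j\in R[\theta]$ with $B_0(0)=1$ such that
$y\mapsto\mathcal A(y^\sigma)$ preserves the solutions of $L$. It gives a Frobenius relation of
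every depth $d<n$, with $\alpha_j=B_j(0)$.
\end{remark}

\begin{theorem}[the mirror map]\label{mirror}
If $L$ has a Frobenius relation of depth $1$, then $y_0\in1+tR$ and $q\in t+t^2R$.
\end{theorem}

In this situation $R=\Z_p\lb q\rb$, and $q^\sigma=q^p$ defines a Frobenius lift, known as the
\emph{excellent lift}.

The adjoint of a differential operator is its image under the anti-automorphism which fixes
functions and sends $\theta$ to $-\theta$. When $n=4$ we call $L$ \emph{self-dual} if $fL$ is
self-adjoint for some $f\in1+t\Q_p\lb t\rb$, or equivalently if
$fL=\theta^2u\theta^2+\theta v\theta+w$ with $u,v,w\in\Q_p\lb t\rb$. For
$L=\theta^4+a_3\theta^3+\cdots+a_0$, elimination of $u,v,w$ turns this into the usual condition
$a_1=\frac12a_2a_3-\frac18a_3^3+\theta(a_2)-\frac34a_3\theta(a_3)-\frac12\theta^2(a_3)$.

\begin{theorem}[instanton numbers]\label{instanton}
Let $d=2$, or let $d=3$ and $L$ be self-dual of order $4$. Suppose that $L$ has a Frobenius
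relation of depth $d$ with $\alpha_1=0$ for the excellent lift or, if $d<p$, for any one lift.
Then $A_r/r^d\in\Z_p$ for all $r\ge1$.
\end{theorem}

By Remark \ref{structure} these results contain Theorems 1.4, 1.6 and 1.7 of \cite{BV}, where
the excellent lift is chosen for the last two. We apply them to operators of order
$n=\ell(m-1)$ whose holomorphic solution is
\begin{equation}\label{period}
y_0=\sum_{\vk\in\Z_{\ge0}^\ell}\frac{(m|\vk|)!}{(k_1!\cdots k_\ell!)^m}\,t^{|\vk|},
\qquad |\vk|=k_1+\cdots+k_\ell.
\end{equation}
\smallskip

{\bf Simplicial family.}
\smallskip

Here $\ell=1$ and $m=n+1$. The coefficient of $t^k$ in \eqref{period} is the constant term of
$g^{mk}$ for $g=x_1+\cdots+x_n+(x_1\cdots x_n)^{-1}$, and the Picard--Fuchs operator is
\[
L=\theta^n-mt(m\theta+1)_n.
\]
For $n=4$ this is the \emph{quintic example}.
\smallskip

{\bf Hyperoctahedral family.}
\smallskip

Here $\ell=n$ and $m=2$, which corresponds to $g=x_1+x_1^{-1}+\cdots+x_n+x_n^{-1}$. Put
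$T=t(2\theta+1)(2\theta+2)$ and
\begin{equation}\label{recursion}
L_0=1,\qquad L_1=\theta,\qquad L_{j+1}=\theta L_j-j(n+1-j)\,TL_{j-1}.
\end{equation}
The Picard--Fuchs operator is
\[
L=L_n-2nt(2\theta+1)L_{n-1}\in\Z[t][\theta],
\]
which has order $n$ and is of MUM-type. For $n=4$ this is the \emph{diagonal example}, number 16
in \cite{AESZ10}.

\begin{proposition}\label{families}
Let $p\ge5$, and in the hyperoctahedral case let also $p>n$. Then in both families $L$ has a
Frobenius relation of depth $\min(3,n-1)$ for the lift $t^\sigma=t^p$, with $\alpha_1=0$.
\end{proposition}

Our main result follows.

\begin{corollary}\label{main}
Let $n\ge3$ and $r\ge1$. Then $A_r/r^2\in\Z_p$ for all $p\ge5$ in the simplicial family, and for
all $p>n$ in the hyperoctahedral family. In the quintic and diagonal examples
$A_r/r^3\in\Z_p$ for all $p\ge5$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{families} with Theorem \ref{instanton}. Self-duality for $n=4$ is
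checked in Sections \ref{sec:simplicial} and \ref{sec:hyperoctahedral}.
\end{proof}

\begin{remark}
This contains \cite[Corollary 1.9]{BV}, which assumes $p>n+1$ in the simplicial case and
irreducibility of the operator in the hyperoctahedral case. The variable used there is
$t^{1/m}$. That replaces $K(q)$ by $K(q^m)$ and moves $A_r$ to the index $mr$, which is harmless
because $p\nmid m$ for the primes considered there. The hyperoctahedral operator of \cite{BV} has
order $n$ and annihilates \eqref{period}. If it is irreducible, it right-divides every operator
with rational coefficients which annihilates \eqref{period}, so it is our $L$ up to a rational
factor.
\end{remark}

The general construction of Frobenius structures in \cite[Proposition 1.8]{BV} is bypassed here
and not reproved. For $n>4$ we obtain only depth $3$, which is all that Corollary \ref{main}
needs.

Several of our ingredients have a history. Splitting the index as $pk+r$ is the starting point
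of Dwork's congruences \cite{Dw69}, which underlie the integrality proofs for mirror maps in
\cite{LY98} and \cite{KR10}. Frobenius structures for hypergeometric equations are built from
Dwork's exponential by Kedlaya \cite{Ked19}, following Dwork, and are written as operators of
infinite order by Asakura and Hagihara \cite[\S3]{AH23}. Our $G$ is a quotient of $p$-adic gamma
functions, and its role in the constants $\alpha_j$ is known from \cite{Sh10} and \cite{BVzeta}.
The series with nilpotent parameters in Section \ref{sec:construction} are those of toric mirror
symmetry \cite{Giv98}. Section \ref{sec:thmproofs} keeps the plan of \cite[\S2]{BV}: divide by
$y_0$, pass to $q$, and use induction on the $t$-adic order. It replaces the three lemmas used
there by one, based on the polylogarithm criterion of \cite{KSV06}. Our contribution is to obtain
the required divisibility directly from \eqref{quintic-identity} and its analogue
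\eqref{key} in several variables.

\section{Proof of Remark \ref{structure} and Theorems \ref{mirror}, \ref{instanton}}
\label{sec:thmproofs}

In this section we compute modulo $\e^{d+1}$. Put
\[
Y=Y(t,\e)=\sum_{i=0}^dy_i\e^i=t^\e\sum_{i=0}^dF_i\e^i,\qquad
M=\sum_{j\ge0}p^{\min(j,d)}R\,(\theta^jY)^\sigma.
\]
Since $LY=0$, the terms with $j<n$ already generate the $R$-module $M$. Hence
Definition \ref{relation} says that
\begin{equation}\label{inM}
\alpha(p\e)\,Y(t,p\e)\in M\qquad\text{for some }\
\alpha(\e)=1+\alpha_1\e+\cdots+\alpha_d\e^d\in\Z_p[\e].
\end{equation}
In the topology of coefficientwise $p$-adic convergence, $M$ is a continuous image of the compact
set $R^n$. So $M$ is closed, and it contains the sum of any convergent series of its elements.

The first lemma includes the standard change of Frobenius lift, see \cite{Ka73}.

\begin{lemma}\label{invariance}
The module $M$ does not change if we replace $Y$ by $uY$, or $\theta$ by $u\theta$, with
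$u\in R^\times$. If $d<p$, it does not depend on $\sigma$.
\end{lemma}

\begin{proof}
By the Leibniz rule both replacements preserve each of the modules
$RY+R\,\theta Y+\cdots+R\,\theta^jY$. This gives the first statement. Any other lift has the form
$t^\tau=t^\sigma\exp(ph)$ with $h\in tR$, and Taylor's formula reads
\begin{equation}\label{taylor}
(\theta^jY)^\tau=\sum_{i\ge0}\frac{(ph)^i}{i!}\,(\theta^{i+j}Y)^\sigma.
\end{equation}
If $d<p$, then $\ord_p(p^i/i!)\ge\min(i,p-1)\ge\min(i,d)$. Hence
$p^{\min(j,d)}(\theta^jY)^\tau\in M$ for all $j$. Exchanging $\sigma$ and $\tau$ gives the
opposite inclusion.
\end{proof}

Let $\Li_i(t)=\sum_{k\ge1}t^k/k^i$. For each $i\ge0$, every $V\in t\Q_p\lb t\rb$ has a unique
expansion $V=\sum_{r\ge1}b_r\Li_i(t^r)$ with $b_r\in\Q_p$, and then
\begin{equation}\label{lambert}
\theta^iV=\sum_{r\ge1}\frac{r^ib_r\,t^r}{1-t^r}.
\end{equation}

\begin{lemma}\label{polylog}
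Suppose that
\[
V(t)-p^{-i}V(t^p)\ \in\ R+\sum_{j\ge i}R\cdot(\theta^jV)(t^p).
\]
Then $b_r\in\Z_p$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Assume that $b_1,\ldots,b_{r-1}\in\Z_p$. By \eqref{lambert} the series $\theta^jV$ with $j\ge i$
have integral coefficients in degrees $<r$. So $V(t)-p^{-i}V(t^p)$ has integral coefficients in
degrees $<pr$. Its coefficient of $t^r$ is $\sum_{k\mid r,\,p\nmid k}b_{r/k}/k^i$, and therefore
$b_r\in\Z_p$.
\end{proof}

\begin{proof}[Proof of Remark \ref{structure}]
We have $\theta(y^\sigma)=\frac{\theta(t^\sigma)}{t^\sigma}(\theta y)^\sigma$ and
$\frac{\theta(t^\sigma)}{t^\sigma}\in pR$. Hence
$\mathcal A(y^\sigma)=\sum_{j<n}\lambda_j(\theta^jy)^\sigma$ with $\lambda_j\in p^jR$ independent
of $y$. A solution of $L$ is determined by its reduction modulo $t$, which is a polynomial in
$\log t$. The solutions $\mathcal A(y_i^\sigma)$ and $p^i\sum_{j\le i}B_j(0)y_{i-j}$ both reduce
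to $p^i\sum_{j\le i}B_j(0)\log^{i-j}t/(i-j)!$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mirror}]
Here $d=1<p$, so by Lemma \ref{invariance} we may take $t^\sigma=t^p$. Since
$y_0=\sum_j\lambda_j(\theta^jy_0)^\sigma$, Lemma \ref{polylog} applies to $V=y_0-1$ with $i=0$.
Thus $y_0\in1+tR$.

By Lemma \ref{invariance} we may now replace $Y$ in \eqref{inM} by $Y/y_0=t^\e(1+V_1\e)$, where
$V_1=F_1/F_0$. After division by $t^{p\e}$ we get, with new $\lambda_j\in p^{\min(j,1)}R$,
\[
1+p(\alpha_1+V_1)\e=\lambda_0(1+V_1^\sigma\e)+\lambda_1\e
+\sum_{j\ge1}\lambda_j(\theta^jV_1)^\sigma\e.
\]
Hence $\lambda_0=1$. The coefficient of $\e$, divided by $p$, shows that Lemma \ref{polylog}
applies to $V_1$ with $i=1$. So $q=t\exp(V_1)=t\prod_r(1-t^r)^{-b_r}$ with all $b_r\in\Z_p$, and
this lies in $t+t^2R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{instanton}]
By Theorem \ref{mirror} we have $y_0\in R^\times$ and $\theta=z\theta_q$ with
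$z=\theta(q)/q\in1+tR$. Write
\[
Z=Y/y_0=q^\e(1+V_2\e^2+V_3\e^3),\qquad V_i\in q\Q_p\lb q\rb,
\]
where the last term is absent if $d=2$. Then $K=1+\theta_q^2V_2$ and
\begin{equation}\label{second}
\theta_q^2Z=q^\e\left(K\e^2+(2\theta_qV_2+\theta_q^2V_3)\e^3\right).
\end{equation}

Suppose that $d=3$ and $fL$ is self-adjoint. We pass to the well-known normal form, compare
\cite{AZ06}. Adjoints with respect to $\theta$ and $\theta_q$ differ by conjugation with $z$, so
the operator $z^{-1}y_0\circ fL\circ y_0$ is self-adjoint with respect to $\theta_q$. Write it as
$\theta_q^2u\theta_q^2+\theta_qv\theta_q+w$. It annihilates $1$ and $\log q$, so $w=0$ and $v$ is
constant. It is congruent to $\theta_q^4$ modulo $q$, so $v=0$ and $u(0)=1$. Thus $\theta_q^2$
annihilates $u\theta_q^2Z$, and this series must reduce to its initial term $\e^2q^\e$. By
\eqref{second} we get $2\theta_qV_2+\theta_q^2V_3=0$. In both cases we therefore have
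\begin{equation}\label{normal}
\theta_q^2Z=\e^2Kq^\e,\qquad K=1+\theta_q^dV,\qquad\text{where }
V=\begin{cases}V_2&\text{if }d=2,\\ -V_3/2&\text{if }d=3.\end{cases}
\end{equation}

By Lemma \ref{invariance} we may use $Z$, $\theta_q$ and the excellent lift in \eqref{inM}. This
gives
\[
\alpha(p\e)Z(q,p\e)=\lambda_0Z^\sigma+\lambda_1(\theta_qZ)^\sigma
+\e^2q^{p\e}\sum_{j\ge2}\lambda_j\left((\theta_q+\e)^{j-2}K\right)^\sigma
\]
with $\lambda_j\in p^{\min(j,d)}R$. Divide by $q^{p\e}$. The coefficients of $1$ and $\e$ give
$\lambda_0=1$ and $\lambda_1=p\alpha_1=0$. The coefficient of $\e^d$ then gives
\[
p^d(\alpha_d+V_d)=V_d^\sigma+\sum_{j\ge d}\binom{j-2}{d-2}\lambda_j\,(\theta_q^{j-d}K)^\sigma.
\]
All $\lambda_j$ in this sum are divisible by $p^d$. In view of \eqref{normal},
Lemma \ref{polylog} applies to $V$ in the variable $q$, with $i=d$. Comparison of \eqref{lambert}
with \eqref{yukawa} shows that $A_r/r^d=b_r\in\Z_p$.
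\end{proof}

The following remark is not used later. It shows that the choice of lift in
Theorem \ref{instanton} does matter when $p=d=3$.

\begin{remark}
Let $p=d=3$ and $t^\sigma=t^3$. Define $V_3\in t\Q\lb t\rb$, $V_2=-\frac12\theta V_3$ and
$K=1+\theta^2V_2$ recursively by $27V_3-V_3^\sigma=\frac92t^3K^\sigma$. Then
$9V_2-V_2^\sigma=-\frac94(\theta(tK))^\sigma$, so $K\in R$ by Lemma \ref{polylog}. The self-dual
operator $\theta^2K^{-1}\theta^2$ has $Y=t^\e(1+V_2\e^2+V_3\e^3)$ and $A_3/27=-1/12$. Let
$t^\tau=t^3\exp(3t)$. By \eqref{taylor} the terms of $M$ with $j\ge1$ span the same module for
$\sigma$ and $\tau$, and modulo this module
$Y(t,3\e)\equiv Y^\sigma+\frac92t^3(\theta^3Y)^\sigma\equiv Y^\tau$. So \eqref{inM} holds for
$\tau$ with $\alpha=1$.
\end{remark}

\section{Construction of the Frobenius relation}\label{sec:construction}

From now on $p$ is as in Proposition \ref{families} and $t^\sigma=t^p$. We write $\Z_p\{s\}$ for
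the ring of power series over $\Z_p$ whose coefficients tend to $0$, and similarly for several
variables. Such series can be evaluated at elements of any finite $\Z_p$-algebra.

\begin{lemma}\label{gamma}
There exists $\gamma\in1+p^3s\,\Z_p\{s\}$ such that for all $k\ge0$
\[
(1+ps)_{pk}=(p!)^k\,(1+s)_k\,\frac{\gamma(s+k)}{\gamma(s)}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $k=1$, since the general case is the product of the identities at
$s,s+1,\ldots,s+k-1$. So we must solve
\[
\frac{\gamma(s+1)}{\gamma(s)}=\prod_{j=1}^{p-1}\Bigl(1+\frac{ps}{j}\Bigr)
=\exp\Bigl(\sum_{i\ge1}\beta_is^i\Bigr),\qquad
\beta_i=(-1)^{i-1}\frac{p^i}{i}\sum_{j=1}^{p-1}\frac1{j^i}.
\]
The numbers $\beta_i/(i+1)!$ lie in $p^3\Z_p$ and tend to $0$. For $i\le3$ this holds because
$p\ge5$ and, by Wolstenholme's theorem, $\sum_j1/j\equiv0\pmod{p^2}$ and
$\sum_j1/j^2\equiv0\pmod p$. For $i\ge4$ their $p$-adic order is at least
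$i-\frac i5-\frac i4>2$.

Let $S_i$ be the polynomial with $S_i(0)=0$ and $S_i(s+1)-S_i(s)=s^i$. It is integer-valued of
degree $i+1$, so $(i+1)!\,S_i\in\Z[s]$. Hence $\sum_i\beta_iS_i$ converges in $p^3s\,\Z_p\{s\}$,
and we let $\gamma$ be its exponential.
\end{proof}

Let $\vs=(s_1,\ldots,s_\ell)$ and $\ve=(\e_1,\ldots,\e_\ell)$, subject to
$\e_1^m=\cdots=\e_\ell^m=0$, and put $\e=|\ve|$. In both families
\begin{equation}\label{symmetric}
\text{the symmetric elements of $\Z_p[\ve]$ form the ring $\Z_p[\e]/(\e^{n+1})$.}
\end{equation}
For $\ell=1$ there is nothing to prove. For $m=2$ a basis of the symmetric elements is given by
the elementary symmetric functions $e_j(\ve)=\e^j/j!$ with $0\le j\le n<p$.

For $\vk\in\Z_{\ge0}^\ell$ and $P\in\Z_p\{\vs\}$ define
\[
c_\vk(\vs)=\frac{(1+m|\vs|)_{m|\vk|}}{(1+s_1)_{k_1}^m\cdots(1+s_\ell)_{k_\ell}^m},\qquad
\br{P}=\sum_{\vk}P(\vk+\ve)\,c_\vk(\ve)\,t^{|\vk|+\e},\qquad Y=\br{1}.
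\]
If $P$ is symmetric, then by \eqref{symmetric} the series $\br P$ depends on $\ve$ only through
$\e$. From the definition,
\begin{equation}\label{cocycle}
c_{\vk+\vr}(\vs)=c_\vk(\vs)\,c_\vr(\vk+\vs).
\end{equation}
With $\vu_i$ the $i$-th unit vector, we have the two rules
\begin{equation}\label{rules}
\br{|\vs|P}=\theta\br{P},\qquad
\br{s_i^mP(\vs)}=t\,(m\theta+1)_m\br{P(\vs+\vu_i)}.
\end{equation}
The first is clear. On the left of the second, the terms with $k_i=0$ vanish because $\e_i^m=0$.
In the others we replace $\vk$ by $\vk+\vu_i$ and use \eqref{cocycle} with $\vr=\vu_i$.

In Sections \ref{sec:simplicial} and \ref{sec:hyperoctahedral} we deduce from \eqref{rules} that
both families have the following properties.
\begin{itemize}
\item[(i)] $\theta LY=0$.
\item[(ii)] If $P\in\Z_p[\vs]$ is symmetric of degree $\le j$, then
$\br P\in RY+R\,\theta Y+\cdots+R\,\theta^jY$.
\end{itemize}

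\begin{proof}[Proof of Proposition \ref{families}]
Let $d=\min(3,n-1)$. Since $k+\e$ is invertible in $\Q_p[\e]$ for $k\ge1$, property (i) shows
that $LY$ equals its initial term $\e^nt^\e$. So $Y\equiv\sum_{i<n}y_i\e^i\pmod{\e^n}$. In
particular $y_0$ is given by \eqref{period}, and modulo $\e^{d+1}$ our $Y$ is that of
Section \ref{sec:thmproofs}. We must prove \eqref{inM}.

Put
\[
G(\vs)=\frac{\gamma(m|\vs|)}{\gamma(s_1)^m\cdots\gamma(s_\ell)^m}\in1+p^3\Z_p\{\vs\}.
\]
Apply Lemma \ref{gamma} to every Pochhammer symbol in $c_{p\vk}(p\ve)$. The powers of $p!$
cancel, and we find $G(\ve)c_{p\vk}(p\ve)=c_\vk(\ve)G(\vk+\ve)$. Together with \eqref{cocycle}
this gives
\[
G(\ve)\,c_{p\vk+\vr}(p\ve)=c_\vk(\ve)\,G(\vk+\ve)\,c_\vr\bigl(p(\vk+\ve)\bigr).
\]
Multiply by $t^{p|\vk|+|\vr|+p\e}$ and sum over all $\vk$ and all
$\vr\in\{0,\ldots,p-1\}^\ell$. We obtain
\begin{equation}\label{key}
G(\ve)\,Y(t,p\e)=\sum_{\nu=0}^{\ell(p-1)}t^\nu\br{P_\nu}^\sigma,\qquad
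P_\nu(\vs)=G(\vs)\sum_{\substack{|\vr|=\nu\\ 0\le r_i<p}}c_\vr(p\vs).
\end{equation}

Consider the right-hand side. As all $r_i<p$, the denominator of $c_\vr(\vs)$ is a unit of
$\Z_p\lb\vs\rb$. So the homogeneous part of degree $j$ of $c_\vr(p\vs)$ is divisible by $p^j$.
Since $G\equiv1\pmod{p^3}$, the homogeneous part $P_{\nu,j}$ of degree $j$ of $P_\nu$ is
divisible by $p^{\min(j,3)}$. It is also symmetric, so (ii) gives
$\br{P_{\nu,j}}^\sigma\in M$. Finally $P_{\nu,j}\to0$ as $j\to\infty$, and $M$ is closed. Hence
the right-hand side of \eqref{key} lies in $M$.

On the left, $G$ is symmetric with constant term $1$, and its linear term is
$\gamma'(0)\,(m|\vs|-ms_1-\cdots-ms_\ell)=0$. By \eqref{symmetric} we get
$G(\ve)\in1+p^3\e^2\Z_p[\e]$. Since $d\le3$, this equals $\alpha(p\e)$ modulo $\e^{d+1}$ for some
$\alpha\in1+\e^2\Z_p[\e]$. Thus \eqref{inM} holds with $\alpha_1=0$.
\end{proof}

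\section{Simplicial family}\label{sec:simplicial}

Here $\ell=1$, and the first rule in \eqref{rules} says that $\br P=P(\theta)Y$ for every
polynomial $P$. This gives (ii). The second rule with $P=1$ says that
$\theta L=\theta^m-t(m\theta+1)_m$ annihilates $Y$. This is (i).

For a polynomial $Q$, the adjoint of $t^iQ(\theta)$ is $t^iQ(-\theta-i)$. Since $(5\theta+1)_4$
is invariant under $\theta\mapsto-\theta-1$, the quintic operator is self-adjoint.

\section{Hyperoctahedral family}\label{sec:hyperoctahedral}

Here $m=2$, and the operator in the second rule of \eqref{rules} is $T$.

\begin{proof}[Proof of (i)]
Let $e_j=e_j(\vs)$ be the elementary symmetric polynomials, with $e_{n+1}=0$. For $1\le j\le n$
the derivative $\partial e_j/\partial s_i$ does not involve $s_i$, and
\[
|\vs|\,e_j=(j+1)e_{j+1}+\sum_{i=1}^ns_i^2\frac{\partial e_j}{\partial s_i},\qquad
\sum_{i=1}^n\frac{\partial e_j}{\partial s_i}=(n+1-j)e_{j-1}.
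\]
So \eqref{rules} gives
\[
\theta\br{e_j}=(j+1)\br{e_{j+1}}+(n+1-j)\,T\br{e_{j-1}}.
\]
Comparing with \eqref{recursion} we find $L_jY=j!\,\br{e_j}$ for $0\le j\le n+1$. In particular
$L_{n+1}Y=0$. Since $T=2\theta\circ t(2\theta+1)$, we have $L_{n+1}=\theta L$.
\end{proof}

\begin{proof}[Proof of (ii)]
Applying \eqref{symmetric} to each homogeneous part of $P$ we can write
\[
P=Q(|\vs|)+\sum_{i=1}^ns_i^2P_i,\qquad \deg Q\le j,\quad\deg P_i\le j-2,
\]
with polynomials $Q,P_i$ over $\Z_p$. By \eqref{rules},
\[
\br P=Q(\theta)Y+t\br{\widetilde P},\qquad
\widetilde P=(2|\vs|+1)(2|\vs|+2)\sum_{i=1}^nP_i(\vs+\vu_i).
\]
Averaging this identity over the permutations of $\e_1,\ldots,\e_n$ replaces $\widetilde P$ by
its symmetrization. The latter has coefficients in $\Z_p$ because $p>n$, and it again has degree
$\le j$. So we can repeat the step indefinitely. We obtain
$\br P=\sum_{\nu\ge0}t^\nu Q_\nu(\theta)Y$ with polynomials $Q_\nu$ over $\Z_p$ of degree
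$\le j$, which proves (ii).
\end{proof}

With $t$ in place of $T$, formula \eqref{recursion} is the classical recursion for the symmetric
powers of the Bessel operator, see \cite{BS08}. For $n=4$ it gives
\[
L_2=\theta^2-4T,\qquad L_3=\theta^3-T(10\theta+4),\qquad
L_4=\theta^4-T(16\theta^2+14\theta+4)+24T^2,
\]
and hence
\[
L=\theta^4-4t(2\theta+1)^2(5\theta^2+5\theta+2)+256t^2(\theta+1)^2(2\theta+1)(2\theta+3).
\]
The polynomial following $t^i$ is invariant under $\theta\mapsto-\theta-i$ for $i=0,1,2$. So the
diagonal operator is self-adjoint as well, and the proof of Corollary \ref{main} is complete.

\end{document}
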